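\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{oproblem}[theorem]{Open Problem}
\newcommand{\LD}{\gamma^{LD}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Below the $n/2$-bound for locating-dominating sets in cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every connected cubic graph of order $n$ other than $K_4$ and $K_{3,3}$ is known to have location-domination number at most $n/2$. We prove that exactly five graphs attain this bound, and that all the others satisfy the bound $103n/210$. This improves to $17n/35$ for twin-free graphs and to $13n/27$ for $3$-connected graphs. The three constants cannot be lowered below $37/82$, $7/16$ and $3/7$, respectively. Our main tool is the bound $(5n+8q)/11$ for subcubic graphs covered by $q$ disjoint paths. It allows twins of every kind, and its coefficient $5/11$ is optimal.
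\end{abstract}

\section{Introduction}

In this article, we strengthen the $n/2$-bound for locating-dominating sets in cubic graphs and determine when it is attained.

Graphs are finite and simple unless they are called multigraphs. A graph is \emph{subcubic} if all its degrees are at most $3$, and \emph{cubic} if they all equal $3$. For $S\subseteq V(G)$, write $I(v)=N[v]\cap S$. The set $S$ is \emph{locating-dominating} (an \emph{LD-set}) if the sets $I(v)$, $v\notin S$, are non-empty and pairwise distinct. The smallest size of an LD-set is the \emph{location-domination number} $\LD(G)$, which goes back to Slater~\cite{Slater}. Two vertices are \emph{open twins} if they have the same open neighbourhood and \emph{closed twins} if they have the same closed neighbourhood. A graph with neither is \emph{twin-free}.

A conjecture of Garijo, Gonz\'alez and M\'arquez~\cite{GGM}, as formulated in~\cite{FH}, states that $\LD(G)\le n/2$ for twin-free graphs of order $n$ without isolated vertices. Bousquet et al.~\cite{BCFJM} proved the bound $\lceil 5n/8\rceil$, and Foucaud and Henning~\cite{FH} proved the conjecture for cubic graphs. Chakraborty, Hakanen and Lehtil\"a~\cite{CHL} extended the latter result as follows. Call a subcubic graph \emph{tame} if it has no open twins of degree $1$ or $2$ and no component $K_1$, $K_3$, $K_4$ or $K_{3,3}$.

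\begin{theorem}[\cite{CHL}]\label{thmCHL}
Every tame graph $G$ of order $n$ satisfies $\LD(G)\le n/2$.
\end{theorem}

Bounds below $n/2$ are known when short cycles are forbidden. Balbuena, Foucaud and Hansberg~\cite{BFH} proved that $\LD(G)\le(2n+4q)/5$ if $G$ has girth at least $5$ and can be covered by $q$ disjoint paths. With a theorem of Reed~\cite{Reed}, they deduced the bound $22n/45$ for connected cubic graphs of girth at least $5$.

We need some further notation. The \emph{gain} of a graph $G$ of order $n$ is
\[g(G)=n-2\LD(G).\]
It is additive over components and has the parity of $n$. In particular, \emph{a tame graph of odd order has gain at least $1$}. The \emph{diamond} is $K_4-e$ and the \emph{link} is $K_{3,3}-e$. The \emph{grid} is $P_2\Box P_3$, the \emph{prism} is $P_2\Box K_3$, and the \emph{house} is a $5$-cycle with one chord. We write $Q_3$ for the cube and $Q^-$ for the cube minus a vertex. The vertices of degree $2$ of a small graph such as these are its \emph{ports}. A \emph{necklace} consists of two graphs, each a diamond or a link, with a perfect matching between their ports. There are three necklaces, of orders $8$, $10$ and $12$.

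\subsection{Our results}

We consider the following problems.

\begin{problem}[\cite{FH}]\label{probFH}
Which twin-free cubic graphs satisfy $\LD(G)=n/2$?
\end{problem}

\begin{problem}[\cite{CHL}]\label{probCHL}
Do infinitely many connected cubic graphs, twin-free or not, satisfy $\LD(G)=n/2$? If not, what is the asymptotically best upper bound?
\end{problem}

In Theorem~\ref{thmExtremal}, we show that the connected cubic graphs with $\LD(G)=n/2$ are the prism, the cube and the three necklaces. The first two examples appear in~\cite{FH} and the necklace of order $10$ in~\cite{CHL}. This solves Problem~\ref{probFH} and answers the first question of Problem~\ref{probCHL} negatively.

For the second question, we do not find the exact constant. Theorem~\ref{thmMain} and Proposition~\ref{propLower} place it in the following intervals. The upper bounds hold for every graph in the class except $K_4$, $K_{3,3}$ and the five graphs above.
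\begin{center}
\begin{tabular}{l|c|c}
cubic graphs & lower bound & upper bound\\\hline
connected & $37/82\approx0.451$ & $103/210\approx0.490$\\
connected and twin-free & $7/16\approx0.438$ & $17/35\approx0.486$\\
$3$-connected & $3/7\approx0.429$ & $13/27\approx0.481$
\end{tabular}
\end{center}
Since $17/35<22/45$, the second line also improves the bound of~\cite{BFH}, and it needs no assumption on the girth.

The proof combines two estimates. In Theorem~\ref{thmPaths}, we show that $\LD(G)\le(5n+8q)/11$ for subcubic graphs covered by $q$ disjoint paths, with no restriction on twins. This beats $n/2$ whenever $q<n/16$, and the coefficient $5/11$ is optimal by Proposition~\ref{propTight}. The use of path covers is due to~\cite{Reed,BFH}; the new difficulty is the presence of $4$-cycles. If instead many paths are needed, we split the graph into many parts of odd order, each of positive gain.

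\subsection{Structure of the paper}

Subsection~\ref{secLem} contains two elementary lemmas. We prove the bound for path covers in Section~\ref{secPaths} and apply it to cubic graphs in Section~\ref{secCubic}. In Section~\ref{secExtremal}, we determine the extremal graphs and deduce the main theorem. The constructions are in Section~\ref{secEx}, and open problems are in Section~\ref{secConcl}.

\subsection{Lemmas}\label{secLem}

A set $X\subseteq V(G)$ is \emph{sealed} if no edge leaving $X$ lies on a $4$-cycle.

\begin{lemma}\label{lemGlue}
Let $X$ be a sealed set in a graph $G$.
\begin{enumerate}
\item[(a)] We have $g(G)\ge g(G[X])+g(G-X)$.
\item[(b)] If $v\in X$ has exactly one neighbour $z$ outside $X$, then $g(G)\ge g(G[X]-v)+g(G-(X\setminus\{v\}))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take minimum LD-sets $S_1$ and $S_2$ of the two graphs on the right. In (b), we may assume that $z\in S_2$, as otherwise we can replace the leaf $v$ by $z$ in $S_2$. The union $S_1\cup S_2$ is dominating and separates any two vertices of the same part. Suppose that it fails to separate $t$ in the first part from $t'$ in the second. Choose neighbours $s\in S_1$ of $t$ and $s'\in S_2$ of $t'$. Then $s'\notin X$, where in (b) we use $t'\ne z$. Hence the $4$-cycle $tst's'$ contains the edge $ts'$ leaving $X$, a contradiction.
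\end{proof}

We label $Q^-$ as follows. The vertex $c$ is adjacent to $x,y,z$, and the ports $x',y',z'$ have neighbourhoods $\{y,z\},\{x,z\},\{x,y\}$, respectively.

\begin{lemma}\label{lemLower}
Let $S$ be an LD-set of a subcubic graph.
\begin{enumerate}
\item[(a)] In an induced diamond or link $B$, the set $S$ meets each pair of twins of degree $3$. If $S$ has one vertex in each such pair and no other vertex of $B$, then both ports have a neighbour in $S\setminus V(B)$.
\item[(b)] Every subgraph isomorphic to $Q^-$ contains at least three vertices of $S$. In particular, $\LD(Q_3)\ge4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) An LD-set meets every pair of twins. In the stated situation, each port has the same neighbour in $S\cap V(B)$ as one of the twins outside $S$, so it needs another neighbour in $S$.

(b) To dominate and separate $c,x,y,z$, the set $S$ must meet $\{c,x,y,z\}$, the three sets of the form $\{c,x,y',z'\}$, and the three sets of the form $\{x,y,x',y'\}$. These are the complements of the lines of a Fano plane. Any two vertices lie on a line, so they miss one of these sets. For $Q_3$, apply this after deleting a vertex of $S$.
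\end{proof}

\section{Subcubic graphs and path covers}\label{secPaths}

A \emph{path cover} is a set of disjoint paths, possibly single vertices, that contains every vertex. Its edges are \emph{path edges}, and all other edges are \emph{chords}. We use throughout that in a subcubic graph, \emph{a vertex that is not an end of a path has at most one chord}.

We first tidy up the ends. A vertex is \emph{deep} if it has degree $3$ in some subgraph isomorphic to $K_{2,3}$ or $Q^-$. Open twins of degree $3$ are deep, and every edge at a deep vertex lies on a $4$-cycle. The end $x_1$ of a path $x_1x_2\cdots$ is \emph{bad} if $x_1x_4$ is a chord and there is a path edge $yy'$, with $y\neq x_4$, such that $x_1y$ and $x_2y'$ are chords.

\begin{lemma}\label{lemEnds}
A subcubic graph with no component $K_4$, $K_{3,3}$ or $Q_3$ has a minimum path cover with no deep end and no bad end.
\end{lemma}
\begin{proof}
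Among the minimum path covers, which are those with the most path edges, choose one with the fewest deep ends, and then with the fewest bad ends.

Suppose that an end $u$ is deep, with witness $K\cong K_{2,3}$ or $Q^-$. If two ports of $K$ have a common neighbour outside $K$, add it to $K$, so that $K$ becomes $K_{3,3}-e$ or $Q_3-e$. In all cases, any two ports are joined by a Hamiltonian path of $K$. Call an edge \emph{outer} if it meets a port and is not in $K$. An outer edge lies on no $4$-cycle unless it joins two ports of $K_{2,3}$, and in that case these ports are not deep. Thus no port and no endpoint of an outer edge is deep.

Replace the path edges of $K$ by a Hamiltonian path of $K$ between two ports, chosen as follows. If the old path edges formed a Hamiltonian path of $K$, then $u$ was one of its ends. So at most one outer edge is a path edge, and we use its port. Otherwise, the replacement increases the number of path edges, and we can afford to delete one outer edge. If three ports meet outer path edges, choose two that are not joined by the remaining path edges, and delete the outer edge at the third. If at most two do, choose these among the two ports, and delete an outer edge if a cycle arises. We obtain a minimum path cover with fewer deep ends, a contradiction.

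Suppose now that $x_1$ is bad, with $y,y'$ as in the definition. As there is no $K_4$, we have $y,y'\notin\{x_1,\dots,x_4\}$. The path has more than four vertices, since otherwise we could insert $x_1x_4x_3x_2$ between $y$ and $y'$. Moreover, $y'\ne x_5$, since otherwise $y=x_6$ and $x_1$ is an open twin of $x_5$. Replace the path edge $x_3x_4$ by $x_1x_4$, so that $x_3$ becomes an end.

If $x_3$ were deep, then the graph $K$ built above for $x_3$ would contain $x_1$. All three edges at $x_1$ lie on $4$-cycles and $x_1$ is not adjacent to $x_3$, so $x_1$ would not be a port and would be deep. If $x_3$ were bad, then it would have a chord to a path neighbour $y''$ of $y'$. Then $x_1$ would be an open twin of $x_3$ (if $y''=y$), or have degree $3$ in a copy of $Q^-$ on $x_1,\dots,x_4,y,y',y''$. Both cases are impossible.

No other end has become bad. Indeed, a new $4$-cycle alternating between path edges and chords would contain the chord $x_3x_4$ and force $y'=x_5$. The first four vertices from the other end of our path change only if the path has five or six vertices, and then a chord between the first and the fourth again forces $y'=x_5$. So there are fewer bad ends, a contradiction.
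\end{proof}

The \emph{positions} of a path $x_1\cdots x_\ell$ are $0,1,\dots,\ell$, where position $i$ lies between $x_i$ and $x_{i+1}$. Position $i$ is \emph{bridged} if $x_{i-1}x_{i+2}$ is a chord. Its \emph{left pair} is $(x_i,x_{i-1})$ and its \emph{right pair} is $(x_{i+1},x_{i+2})$, whenever these vertices exist. Two disjoint pairs $(t,s)$ and $(t',s')$ \emph{clash} if $ts'$ and $t's$ are chords.

A \emph{pattern} on the path is a set of positions $i_1<\dots<i_k$, called \emph{cuts}, such that $i_1$ and $\ell-i_k$ are even and consecutive cuts differ by an odd number that is at least $5$. If $\ell$ is odd, the empty set is also a pattern.

\begin{lemma}\label{lemPattern}
Let $G$ be a subcubic graph with a path cover in which no end is an open twin of degree $3$. Suppose that each path has a pattern, and that
\begin{enumerate}
\item[(P1)] no two pairs belonging to cuts clash;
\item[(P2)] for each cut $i$ and each $\varepsilon=\pm1$, if $i+2\varepsilon$ is bridged, then $i+4\varepsilon$ is bridged and $i+5\varepsilon$ is not a cut.
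\end{enumerate}
Then $G$ has an LD-set with $(\ell-k+1)/2$ vertices on each path with $\ell$ vertices and $k$ cuts. It contains $x_1$ if and only if $0$ is not a cut, and $x_\ell$ if and only if $\ell$ is not a cut.
\end{lemma}
\begin{proof}
Put $x_m$ in $S$ if there is no cut $i<m$ and $m$ is odd, or if $m-i$ is even for the largest cut $i<m$. This set has the stated size and the stated ends. A vertex outside $S$ has two path neighbours in $S$, unless it is the first entry $t$ of a pair $(t,s)$ of a cut. In that case we call $t$ \emph{lonely}, and $s$ is its only path neighbour in $S$. Distinct lonely vertices have distinct such neighbours.

Suppose that open twins $u,v\notin S$ have three common neighbours in $S$. They are not ends, so they occur on a path as $xuyvz$. For every such pair, replace $y$ by $u$ in $S$. These changes take place on disjoint vertex sets, as $G$ has no component $K_{3,3}$. Now $y$ is the only neighbour of $u$ outside $S$, and $I(v)=\{x,z\}$. No vertex $w\neq u,v$ is adjacent to both $x$ and $z$: otherwise $x$ and $z$ would be open twins, hence not ends, and the path edges would contain the cycle $xuyvzw$. Thus $y$ and $v$ are separated from all other vertices.

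The remaining vertices outside $S$ keep their path neighbours in $S$. Suppose that two of them, $t$ and $t'$, satisfy $I(t)=I(t')$. If neither is lonely, then they are open twins with three common neighbours in $S$, and we have treated those. If both are lonely, then their pairs clash, contrary to (P1).

So, by symmetry, $t=x_i$ for a cut $i$, and $t'$ is not lonely. If $|I(t)|=3$, then $t$ is an end and an open twin. Hence $I(t')$ consists of the two path neighbours of $t'$. It follows that $t'=x_{i-2}$ and that $x_{i-3}x_i$ is a chord. By (P2), $t'$ has a chord to $x_{i-5}$, which was put in $S$. This vertex was not removed as some $y$, since that would give $x_{i-3}$ a second chord, to $x_{i-6}$. Thus $|I(t')|=3$, a contradiction.
\end{proof}

\begin{theorem}\label{thmPaths}
Let $G$ be a subcubic graph of order $n$ with no component $K_4$ or $K_{3,3}$. If $G$ has a path cover with $q$ paths, then $g(G)\ge-q$ and $11g(G)\ge n-16q$. In other words, the second inequality states that
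\[\LD(G)\le\frac{5n+8q}{11}.\]
\end{theorem}
\begin{proof}
Both inequalities are additive over components and hold for $Q_3$ by Theorem~\ref{thmCHL}. So we may use a cover given by Lemma~\ref{lemEnds}. It has the following properties.

\begin{enumerate}
\item[(F1)] \emph{Each pair clashes with at most one pair.} Let $(t,s)$ clash with $(t',s')$. If $ts$ were a whole path, we could insert it into the edge $t's'$. So, exchanging the roles of the two entries if necessary, $s$ is not an end, and its chord determines $t'$. Two choices of $s'$ would make $t$ an end and an open twin of $t'$.
\item[(F2)] \emph{If $i$ is bridged, then its pairs do not clash with each other, with a pair on another path, or with a pair of a position at distance at least $5$.} The first would give a $K_4$. The others would need a second chord at $x_{i-1}$ or $x_{i+2}$, making that vertex a bad end.
\item[(F3)] \emph{If $i-2$ is bridged, then the left pair of $i$ can clash only with a pair of $i-2$ or $i-5$.} Any other clash would need a second chord at $x_i$, making $x_i$ a bad end.
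\end{enumerate}

We scan the paths one after another. On a path $x_1\cdots x_\ell$, we examine the \emph{candidates} $0,2,4,\dots$ until one is accepted. After accepting $j$, we examine $j+5,j+7,\dots$ in the same way, stopping when we pass $\ell$. A candidate $i$ is accepted unless one of the following holds, where $j$ is the last accepted position on the same path, if there is one.
\begin{enumerate}
\item[(L1)] Its left pair clashes with a pair of an accepted position.
\item[(L2)] Position $i-2$ is bridged, and either $i-4$ is not bridged or $i=j+5$.
\item[(L3)] We have $i=j+5$, and both $j+2$ and $j+4$ are bridged.
\item[(R1)] Its right pair clashes with a pair of an accepted position.
\item[(R2)] Position $i+2$ is bridged and $i+4$ is not.
\item[(R3)] Its two pairs clash with each other.
\end{enumerate}
We \emph{charge} a rejection by (L1) or (R1) to the earlier pair involved. Failing this, we charge a rejection of $j+5$ by (L2) to the right pair of $j$. In the latter case, the only chord of $x_{j+2}$ goes to $x_{j+5}$, so this pair clashes with no pair of a later candidate. Together with (F1), this shows that each pair is charged at most once.

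Each acceptance ends a \emph{round} of the scan. The \emph{cost} of that round is the number of its uncharged rejections plus the number of pairs of the accepted position that are charged later. A candidate is \emph{open} if it satisfies none of (L1)--(L3). It is \emph{clean} if it is open, is not bridged, does not satisfy (R3), and has no left pair that could be charged later.

\step{Claim 1.} \emph{If an open candidate $i$ satisfies (R1) or (R3), then $i+2$ is clean.}

Let $(x_{i+1},x_{i+2})$ clash with $(t,s)$. By (F2), $i$ is not bridged, so $i+2$ does not satisfy (L2). By (F1), the left pair of $i+2$ clashes only with $(s,t)$. This is not a pair of an accepted position, of $i+2$, or of a later candidate. Finally, $x_{i+1}$ has a chord to $s\neq x_{i+4}$, so if $i+2$ were bridged, then $x_{i+1}$ would be a bad end. This proves the claim.

\step{Claim 2.} \emph{A round that reaches a clean candidate $i$ ends with an acceptance, and its part from $i$ onwards costs at most $1$.}

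If $i$ is accepted, then only its right pair can be charged. If $i$ satisfies (R1), then the rejection is charged, and we use Claim~1 and induction. Otherwise $i$ satisfies (R2), so $i+2$ is bridged while $i$ and $i+4$ are not. By (F2), $i+2$ is accepted and neither of its pairs is charged. This proves the claim.

\medskip
Position $0$ is clean, so the first round on each path costs at most $1$. Consider the candidates after an accepted position $j$.

\step{Case 1: $j+5$ satisfies (L3).} Then $x_{j+4}$ and $x_{j+6}$ have chords to $x_{j+1}$ and $x_{j+3}$, respectively. Either $\ell=j+6$, or $j+7$ is clean and the round costs at most $2$.

\step{Case 2: $j+5$ does not satisfy (L3).} If a candidate $i\ge j+7$ satisfies (L2), then $i-4$ is not bridged and the only chord of $x_{i-3}$ goes to $x_i$, so $i-2$ is open. Hence all rejections before the first open candidate are charged. Suppose that there is an open candidate, and let $i$ be the first. If $i$ is accepted, the cost is at most $2$. The same holds if $i$ satisfies (R1) or (R3), by Claims~1 and~2. Otherwise, $i$ satisfies (R2). By (F2), $i+2$ is then accepted at cost $1$ unless it satisfies (L2). In that last case, $i$ and $i+2$ are bridged and $i+4$ is not. So $i+4$ is clean by (F3), and the cost is at most $3$.

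\medskip
Consider a path with $k\ge1$ accepted positions, the last being $j$. Its rounds cost at most $1+3(k-1)$ in total. All rejections after $j$ are charged, except possibly one when $\ell=j+6$. If the path has $r$ rejections, then $\ell\le 2r+5(k-1)+4$, and the constant $4$ can be replaced by $3$ when $\ell-j$ is odd.

If $\ell-j$ is even, take all accepted positions as cuts and put $h=k-1$. If $\ell-j$ is odd, discard $j$ and put $h=k-2$. The rules ensure (P1) and (P2), so Lemma~\ref{lemPattern} gives $g(G)\ge\sum h\ge-q$, where we sum over the paths. Every charged rejection is counted in the cost of some round. Therefore $n$ is at most a sum over the paths whose terms are
\[2+11(k-1)+6=11h+8\quad\text{or}\quad 2+11(k-1)+3=11h+16,\]
according as $\ell-j$ is even or odd. Hence $n\le11g(G)+16q$.
\end{proof}

In particular, \emph{a subcubic graph of odd order at least $7$ with a Hamiltonian path has gain at least $1$}.

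\section{Cubic graphs}\label{secCubic}

Throughout this section, $G$ is a connected cubic graph of order $n$ other than $K_4$ and $K_{3,3}$. A \emph{tile} is a sealed set inducing $K_3$, $K_{2,3}$, $C_4$ or the grid. A \emph{bead} is a sealed set inducing a diamond or a link. The edges leaving a tile or bead are its \emph{outer edges}. Tiles and beads are pairwise disjoint. Indeed, a sealed triangle meets no $4$-cycle and no other triangle, and each of the other sets is a component of the graph formed by the edges on $4$-cycles.

We form a loopless cubic multigraph $H$ from $G$. Contract each tile with three ports to a vertex. Split the ports of any other tile into the two classes given by its bipartition. Replace the tile by an edge $uv$, its \emph{central edge}, where $u$ inherits the outer edges of one class and $v$ those of the other. Any two ports in different classes are joined by a Hamiltonian path of the tile.

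An \emph{end-block} of $H$ is a component of $H$ minus its bridges that meets exactly one bridge. The endpoint of that bridge in the end-block is its \emph{root}. Let $L$ be the number of end-blocks.

\begin{lemma}\label{lemF}
There are a random spanning subgraph $F$ of $G$ and a random integer $p$ of mean $L/3$ with the following properties.
\begin{enumerate}
\item[(i)] Exactly $2p$ vertices have degree $3$ in $F$, and all others have degree $2$.
\item[(ii)] Every tile has two outer edges in $F$. For a tile $C_4$, there are two at adjacent ports.
\item[(iii)] Each outer edge of a bead is missing from $F$ with probability at most $1/3$.
\item[(iv)] Every component of $F$ that is a cycle is sealed in $G$.
\item[(v)] We have $g(G)\ge L-p$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Edmonds' theorem on the perfect matching polytope~\cite{Edmonds}, every bridgeless cubic multigraph has a random perfect matching that contains each edge with probability $1/3$.

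\step{A subgraph of $H$.} If $L=0$, let $F_H$ be the complement of such a matching. Otherwise, let $R$ be $H$ minus its end-blocks. Take two copies of $R$, and for each bridge leaving $R$ join the two copies of its endpoint in $R$. The result is bridgeless, since each side of a bridge of $H$ contains an end-block. This gives a random set $M\subseteq E(H)$ that covers every vertex of $R$ exactly once and contains each edge meeting $R$ with probability $1/3$. If $R$ is empty, let $M$ contain the unique bridge with probability $1/3$.

In an end-block $E$ with root $r$, replace the path $r_1rr_2$ by an edge $e_E$, and choose a random perfect matching $M_E$ as above. The events that $e_E\in M_E$ and that the bridge of $E$ is in $M$ both have probability $1/3$, so we can make them disjoint. Obtain $F_H$ by deleting $M$ and all the $M_E$ from $H$, where deleting $e_E$ means deleting $rr_1$. Each edge is deleted with probability at most $1/3$. All degrees are $2$, except for one vertex of degree $3$ in each end-block whose bridge is not in $M$. Let $2p$ be the number of these vertices. Its mean is $2L/3$.

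\step{A subgraph of $G$.} Keep the edges of $F_H$ other than the central edges. In a tile with three ports, add a Hamiltonian path between two ports whose outer edges are kept. Do the same in a tile whose central edge is in $F_H$, using ports from different classes. In the remaining tiles, all four outer edges are kept, and we add two disjoint paths that cover the tile and end at its ports. Now (i)--(iii) hold.

Suppose that a cycle component $C$ is not sealed. Each vertex misses at most one edge. Hence some $4$-cycle consists of an edge of $C$, an edge of another component, and two missing edges. Exchanging these two pairs of edges merges the components and preserves (i)--(iii). We repeat this standard operation until (iv) holds, and call the result $F$.

\step{Proof of (v).} This is Theorem~\ref{thmCHL} if $L=0$. Otherwise, we detach a tame graph of odd order for each end-block $E$. If the bridge of $E$ is an edge of $G$, we detach the vertices represented by $E$, using Lemma~\ref{lemGlue}(a). If it is the central edge of a tile $T$, let $Y$ be the set represented by $E$ minus its root. Exactly two edges leave $Y$. They are outer edges of $T$ at two ports $a,c$ of one class, so $Y$ is sealed and has even size. We detach $G[Y\cup\{a\}]$, using Lemma~\ref{lemGlue}(b) with $X$ the complement of $Y$. The remaining graph $G^-$ satisfies $g(G)\ge L+g(G^-)$.

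If $R$ is empty, then $G^-$ is empty or is a tile minus two ports, which we can choose to be adjacent. So $G^-$ is empty, $K_2$ or $C_4$, and $g(G^-)=0$.

Otherwise, restrict $F$ to $G^-$. In each tile $T$ that lost a port $a$, use instead a Hamiltonian path of $T-a$ between the two ports $b,d$ of the other class. The resulting spanning subgraph consists of $p$ paths and some cycles, because each of the $2p$ end-block bridges outside $M$ creates one end. If a cycle passes through $T-a$, then the central edge of $T$ is in $M$. In that case, $F$ contains a path from $b$ to $d$ in $T\cup Y$ and has no vertex of degree $3$ there. Thus every cycle is what remains of a cycle component of $F$, and is sealed in $G^-$. It is not a triangle, by (ii) and since $b,d$ are not adjacent. So it induces $C_4$, a diamond or a tame graph, and has non-negative gain. Applying Theorem~\ref{thmPaths} to the $p$ paths and using Lemma~\ref{lemGlue}(a), we get $g(G^-)\ge-p$.
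\end{proof}

Fix an outcome $F$. Let $W$ be the set of vertices in components that are not cycles; it is sealed by (iv). Let $\mathcal C$ be the family of vertex sets of the cycle components that are not beads. By (ii) and (iv), each member of $\mathcal C$ has at least five vertices. It therefore induces a tame graph.

\begin{lemma}\label{lemPieces}
\leavevmode
\begin{enumerate}
\item[(a)] If $X\in\mathcal C$ has even size and $v\in X$ has a neighbour outside $X$, then $g(G[X]-v)\ge1$.
\item[(b)] Let $Z$ be $W$ or the vertex set of a cycle component. Attach one leaf to each of some vertices of $G[Z]$ that have a neighbour outside $Z$. The resulting graph has non-negative gain.
\item[(c)] The graph $G[W]$ has a path cover with at most $p$ paths.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The graph $G[X]-v$ has a Hamiltonian path, so Theorem~\ref{thmPaths} applies if $|X|\ge8$. Let $|X|=6$, with cycle $vx_1\cdots x_5$. If $G[X]-v$ is not tame, then, up to symmetry, its open twins of degree $2$ are $x_1,x_3$ or $x_1,x_5$. In both cases $x_1x_4$ is an edge and $x_3$ has a neighbour outside $X$. So $G[X]$ is a link or the grid, depending on whether $x_2x_5$ is an edge. Then $X$ is a bead or a tile, which is impossible.

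(b) No two leaves have the same neighbour, and no component is $K_1$, $K_3$, $K_4$ or $K_{3,3}$. Suppose that $x,y$ are open twins of degree $2$. Then $F$ contains a $4$-cycle $xsys'$. The third edges of $G$ at $x$ and $y$ leave $Z$, so they are not in $F$ and lie on no $4$-cycle. If $s$ and $s'$ are adjacent, then this component is a diamond, of gain $0$. Otherwise, the $4$-cycle, together with the third common neighbour of $s$ and $s'$ if there is one, is a tile violating (ii). Hence every component is tame or a diamond.

(c) By Euler's theorem, the edges of $F[W]$ split into $p$ trails whose ends are the vertices of degree $3$. Every vertex occurs exactly once as an inner vertex of a trail. Removing the first and last vertex from each trail gives the cover.
\end{proof}

\begin{proposition}\label{propCubic}
Let $t$ be the number of vertices of $G$ in beads. If $G$ is not Hamiltonian, or if $g(G)\ge1$, then $35g(G)\ge n-t/3$. If also $L=0$, then $27g(G)\ge n-t/3$.
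\end{proposition}
\begin{proof}
Let $\Gamma$ be the graph on $\mathcal C$ in which two sets are adjacent if $G$ has an edge between them. Delete edges from $\Gamma$ for as long as this creates no new isolated vertex. The result is a forest of stars. Choose a centre in each star with at least one edge, and let $\mathcal A\subseteq\mathcal C$ consist of all members that are not centres.

We claim that $g(G)\ge|\mathcal A|$. If $F$ is a Hamiltonian cycle, this is our hypothesis. Otherwise, we detach the sets $X\in\mathcal A$ one at a time. If $|X|$ is odd, we detach $X$ by Lemma~\ref{lemGlue}(a). If $|X|$ is even, choose an edge $vz$ with $v\in X$ and $z$ in the centre of its star. If $X$ is isolated in $\Gamma$, choose $z$ in $W$ or in a cycle component that is a bead. We then detach $X\setminus\{v\}$ by Lemma~\ref{lemGlue}(b), leaving $v$ as a leaf at $z$. Each detached graph has gain at least $1$, by Theorem~\ref{thmCHL} or Lemma~\ref{lemPieces}(a). What remains has non-negative gain, by Lemmas~\ref{lemGlue}(a) and~\ref{lemPieces}(b). This proves the claim.

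Let $b$ be the number of vertices in the cycle components that are beads. Deleting these vertices does not increase the gain, by Lemma~\ref{lemGlue}(a). The other vertices can be covered by at most $|\mathcal A|+p$ disjoint paths. Indeed, we cover each centre together with one adjacent member of its star by a single path, use one path for each remaining member of $\mathcal A$, and apply Lemma~\ref{lemPieces}(c). Theorem~\ref{thmPaths} gives
\[n-b\le11g(G)+16(|\mathcal A|+p)\le27g(G)+16p.\]
By Lemma~\ref{lemF}(iii), the mean of $b$ is at most $t/3$. Taking means here and in Lemma~\ref{lemF}(v), we get
\[n-t/3\le27g(G)+16L/3\qquad\text{and}\qquad g(G)\ge2L/3.\]
Both statements follow.
\end{proof}

\section{Cubic graphs attaining the $n/2$-bound}\label{secExtremal}

\begin{theorem}\label{thmExtremal}
A connected cubic graph $G$ of order $n$ satisfies $\LD(G)=n/2$ if and only if it is the prism, the cube or one of the three necklaces.
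\end{theorem}
\begin{proof}
We first check the five graphs, for which Theorem~\ref{thmCHL} gives the upper bound. Two vertices give only three non-empty sets $I(v)$, so the prism needs three vertices. The cube needs four by Lemma~\ref{lemLower}(b). In a necklace, Lemma~\ref{lemLower}(a) shows that an LD-set has at least two vertices besides one from each pair of twins of degree $3$. This makes $n/2$ vertices.

Conversely, let $g(G)=0$. Then $G$ is neither $K_4$ nor $K_{3,3}$. It is Hamiltonian by Proposition~\ref{propCubic}, and so $n\le16$ by Theorem~\ref{thmPaths}.

\step{Case 1: $G$ has a $2$-edge-cut.} Choose such a cut with one side as small as possible. The endpoints of the cut edges on that side are distinct and non-adjacent, so both sides are sealed. Let $Z$ be either side. It has even size and is spanned by a path between its two ports. Let $v$ be one of them. The graph $G-(Z\setminus\{v\})$ is tame and has odd order, so $g(G[Z]-v)\le-1$ by Lemma~\ref{lemGlue}(b). Theorem~\ref{thmPaths} gives $|Z|\le6$. If $|Z|=4$, then $G[Z]$ is a diamond. If $|Z|=6$, then $G[Z]-v$ has five vertices and six edges and is not tame. Hence it is $K_{2,3}$, and $G[Z]$ is a link. So $G$ is a necklace.

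\step{Case 2: $G$ is $3$-edge-connected and $n\le8$.} Apart from the prism and the cube, there are three graphs to consider, all of order $8$. Each has an LD-set of size $3$. For the cycle on $\mathbb Z_8$ with its four diameters, take $\{0,2,5\}$. The other two graphs consist of a triangle matched to the ports of $K_{2,3}$ or of the house. For $K_{2,3}$, take a vertex of degree $3$, a port, and the triangle neighbour of another port. For the house with $4$-cycle $abcd$ and ports $c,d$ on it, take $a$, $c$ and the triangle neighbour of $d$.

\step{Case 3: $G$ is $3$-edge-connected and $10\le n\le16$.} Then $G$ contains no diamond and no link. Let $x_1\cdots x_n$ be a Hamiltonian cycle. We define chords, positions and pairs along it, with indices modulo $n$. In each subcase we show that $g(G)\ge2$.

\step{$\blacktriangleright$ Case 3.1: Two positions at distance $2$ are bridged.} We may assume that $x_1x_4$ and $x_3x_6$ are chords.

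Suppose first that $x_2x_7$ is a chord; the case of $x_5x_n$ is symmetric. Then $x_1,\dots,x_7$ form a sealed copy of $Q^-$, which is tame. The rest of $G$ has odd order and a Hamiltonian path. By Theorems~\ref{thmCHL} and~\ref{thmPaths} and Lemma~\ref{lemGlue}(a), we are done unless the rest is $K_3$ or $K_{2,3}$. In those cases, using our labels for $Q^-$, take $x,x',z'$ and the neighbour of $y'$ outside $Q^-$. For $K_{2,3}$, add one of its vertices of degree $3$. This is an LD-set of size $n/2-1$.

Now suppose that neither $x_2x_7$ nor $x_5x_n$ is a chord. Let $J$ be the subgraph induced by the path $y_1\cdots y_m=x_7\cdots x_n$, so $m\in\{4,6,8,10\}$. It suffices to find an LD-set of $J$ of size $m/2$ containing $y_1$ and $y_m$, since adding $x_3$ and $x_4$ then gives an LD-set of $G$. By Lemma~\ref{lemPattern}, it is enough to find a single even cut $i\in[2,m-2]$ on this path satisfying (P2); (P1) holds as there is no diamond.

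The cut $2$ works unless $4$ is bridged and $6$ is not. In that case, the cut $4$ works unless $2$ is also bridged. Assume that both fail. If $m\ge8$, take the cut $8$ if it is bridged, and the cut $6$ otherwise. If $m=6$, then $J$ is the grid, and we take the set $\{y_1,y_2,y_6\}$ directly.

\medskip
In the remaining subcases, we look for an odd $i\in[5,n-5]$ such that none of $\pm2$ and $i\pm2$ is bridged and no pair of $0$ clashes with a pair of $i$. Given such an $i$, apply Lemma~\ref{lemPattern} to $G-x_nx_1$ with the cuts $0,i,n$. This gives an LD-set of size $n/2-1$ that avoids $x_1$ and $x_n$, and hence is an LD-set of $G$.

\step{$\blacktriangleright$ Case 3.2: Some position is bridged, but no two at distance $2$ are.} Let $0$ be bridged. Since $x_{n-1}x_2$ is a chord, the pairs of $0$ clash with no pair of an admissible $i$, and $3$ is not bridged. If $7$ is not bridged, take $i=5$. Otherwise $x_6x_9$ is a chord, so $n\ge12$, and we take $i=7$.

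\step{$\blacktriangleright$ Case 3.3: No position is bridged.} Any position can serve as $0$, so suppose that every choice of $0$ and $i$ gives a clash. Each pair clashes with at most one pair, and there are $(n-8)/2$ choices of $i$. Thus $n\le12$.

Let $n=12$. Then every pair clashes with a pair of a position at odd distance. Writing the chords as $x_kx_{\sigma(k)}$, we get $\sigma(k+1)=\sigma(k)\pm1$ for all $k$. The sign is constant, as $\sigma$ is injective. If it is negative, then $\sigma(k)\in\{k,k+1\}$ for some $k$, which is impossible. So $\sigma(k)=k+6$. But then only positions at even distance have clashing pairs, a contradiction.

Let $n=10$. For every $k$, a pair of $k$ clashes with a pair of $k+5$. A clash between a left and a right pair would give a bridged position. Hence $x_ax_{a+4}$ and $x_{a+5}x_{a+9}$ are chords for $a=k$ or $a=k+2$. This must hold for at least three residues $a$ modulo $5$. We obtain six distinct chords, whereas there are only five.
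\end{proof}

We can now prove our main result.

\begin{theorem}\label{thmMain}
Let $G$ be a connected cubic graph of order $n$ other than $K_4$, $K_{3,3}$, the prism, the cube and the three necklaces. Then
\[\LD(G)\le\frac{103}{210}\,n.\]
If $G$ is twin-free, then $\LD(G)\le\frac{17}{35}n$. If $G$ is $3$-connected, then $\LD(G)\le\frac{13}{27}n$.
\end{theorem}
\begin{proof}
By Theorems~\ref{thmCHL} and~\ref{thmExtremal}, we have $g(G)\ge1$, so Proposition~\ref{propCubic} applies. As $t\le n$, it gives $g(G)\ge2n/105$. Every bead contains twins, so $g(G)\ge n/35$ if $G$ is twin-free. A bead of $G$ or a bridge of $H$ gives an edge-cut of $G$ of size at most $2$. So if $G$ is $3$-connected, then $t=L=0$ and $g(G)\ge n/27$.
\end{proof}

\section{Examples}\label{secEx}

The bound of Theorem~\ref{thmPaths} is attained by disjoint unions of copies of $K_{2,3}$. We first show that its coefficient $5/11$ cannot be improved even for $q=1$.

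\begin{proposition}\label{propTight}
For every $k\ge2$, there is a Hamiltonian subcubic graph $G$ of order $11k$ with $\LD(G)=5k$.
\end{proposition}
\begin{proof}
For $i\in\mathbb Z_k$, take a link $B_i$ with ports $x_i,w_i$, and a graph $Z_i$ consisting of a $4$-cycle $a_ib_ic_id_i$ and an edge $b_im_i$. Add the edges $w_ia_i$ and $m_ix_{i+1}$. The resulting graph is Hamiltonian, so $\LD(G)\le5k$ by Theorem~\ref{thmPaths}.

Let $S$ be an LD-set, and write $[v]$ for $|S\cap\{v\}|$. By Lemma~\ref{lemLower}(a), $B_i$ contains at least $2+[x_i]+[w_i]$ vertices of $S$. The graph $Z_i$ contains at least two, since a single vertex cannot dominate and separate $b_i,c_i,d_i$. It contains at least three if $w_i,x_{i+1}\notin S$, since $\LD(Z_i)=3$. Hence $B_i\cup Z_i$ contains at least $5+[x_i]-[x_{i+1}]$ vertices of $S$. Summing over $i$ gives $|S|\ge5k$.
\end{proof}

\begin{proposition}\label{propLower}
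There are infinitely many
\begin{enumerate}
\item[(a)] $3$-connected twin-free cubic graphs with $\LD(G)\ge3n/7$;
\item[(b)] connected twin-free cubic graphs with $\LD(G)>7n/16$;
\item[(c)] connected cubic graphs with $\LD(G)>37n/82$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $S$ denote an LD-set of the graph under construction.

(a) Replace each vertex of a $3$-connected cubic graph by a copy of $Q^-$, and apply Lemma~\ref{lemLower}(b).

(b) Take a tree with $k$ vertices of degree $3$ and $k+2$ leaves. Replace each vertex of degree $3$ by $Q^-$. Replace each leaf by a cube with one edge $uv$ subdivided, attached at the subdividing vertex. Such a cube contains at least four vertices of $S$. Otherwise, Lemma~\ref{lemLower}(b), applied to $Q_3-u$ and $Q_3-v$, shows that $S$ avoids $u$, $v$ and the subdividing vertex. Then $S$ would give an LD-set of $Q_3$ of size $3$. Thus $n=16k+18$ and $|S|\ge7k+8$.

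(c) Let $A$ consist of two links and a root $s$, where $s$ is adjacent to one port of each link and the other two ports are adjacent. It has $13$ vertices, and by Lemma~\ref{lemLower}(a) at least six of them are in $S$. Let $R_0$ be $K_{2,3}$ with two ports joined to the roots of two copies of $A$, and with the third port as its root. Let $R_{k+1}$ consist of a root $r$ and two \emph{branches}. A branch is a $4$-cycle with one vertex $d$ joined to $r$, and with the other three joined to the roots of three copies of $R_k$. The order of $R_k$ satisfies $n_0=31$ and $n_{k+1}=6n_k+9$. Put $c_0=14$ and $c_{k+1}=6c_k+4$.

We claim that whenever $R_k$ is attached by a single edge at its root, it contains at least $c_k$ vertices of $S$. Moreover, if equality holds and the root $r$ is in $S$, then $I(w)=\{r\}$ for some $w\in V(R_k)\setminus S$. For $k=0$, the copy of $K_{2,3}$ contains one of its twins of degree $3$ and at least one more vertex of $S$. If that vertex is $r$ and there are no others, the second twin serves as $w$.

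Consider a branch of $R_{k+1}$. Suppose that a vertex other than $d$ on its $4$-cycle is not dominated from within the $4$-cycle. Then its only neighbour in $S$ is the root of its copy of $R_k$, so by induction that copy contains at least $c_k+1$ vertices of $S$. It follows that the branch contains at least $3c_k+1$ vertices of $S$. Equality forces $S$ to meet the $4$-cycle only in the vertex opposite $d$, and then $I(d)=\{r\}$. This happens in at most one branch, and only if $r\in S$. The claim follows.

Finally, join the roots of two copies of $R_k$. Since $c_k=\frac{37}{82}n_k+\frac1{82}$ by induction, this cubic graph satisfies $\LD(G)>37n/82$.
\end{proof}

\section{Conclusion}\label{secConcl}

We have determined the connected cubic graphs that attain the $n/2$-bound and improved the bound by a linear term for all other graphs to which it applies. For subcubic graphs with a Hamiltonian path, we have found the optimal asymptotic constant, $5/11$. For cubic graphs, a gap remains between Theorem~\ref{thmMain} and Proposition~\ref{propLower}, so the second question of Problem~\ref{probCHL} is only partly answered. In two of the three classes, our constructions suggest simple answers.

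\begin{oproblem}
Is $\LD(G)\le 7n/16+O(1)$ for connected twin-free cubic graphs? Is $\LD(G)\le3n/7+O(1)$ for $3$-connected cubic graphs?
\end{oproblem}

\end{document}
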